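\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Partitions without a given subsum]{Partitions without a given subsum and the complex of irreducible numerical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the partitions of $n$ in which no subsum equals $a$. The bounds of Erd\H os, Nicolas and S\'ark\"ozy and their successors leave an exponential gap when $a=O(\sqrt n)$. For every $\lambda>0$ we find the optimal exponent in the range $\lambda\sqrt n\le a\le n-\lambda\sqrt n$, both for unrestricted partitions and for partitions into distinct parts. In the second case we also obtain an asymptotic formula for small $a$. The exponents come from a weighted $h$-polynomial of the shellable complex of irreducible numerical semigroups constructed by De Loera, O'Neill and Wilburne.
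\end{abstract}

\maketitle

\section{Introduction}

A \emph{subsum} of an integer partition is the sum of some of its parts, and the partition \emph{avoids} $a$ if $a$ is not a subsum. Let $R(n,a)$ count the partitions of $n$ that avoid $a$, and let $Q(n,a)$ count those with distinct parts. As usual, $p(n)$ and $q(n)$ are the corresponding counts with no condition on subsums. Estimates for $R$ and $Q$ have served mainly to study the sets of integers that partitions represent \cite{aval,DEN,NS}. In this paper we examine them when $a$ is at most of order $\sqrt n$, the size of a typical part, and deduce optimal bounds that are uniform in $a$.

Dixmier \cite{Dix88} studied $R(n,a)$ for fixed $a$. Erd\H os, Nicolas and S\'ark\"ozy \cite{ENS1} showed that when $a/\sqrt n$ is at most a small constant,
\begin{gather}
-\kappa_a a\le \log\frac{R(n,a)}{p(n)}-\Big(\Big\lfloor\frac a2\Big\rfloor+1\Big)\log\frac{\pi a}{\sqrt{6n}}\le 0,\label{e:ensR}\\
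-\frac a6\log\frac{16}3\le\log\frac{Q(n,a)}{q(n)}\le-\frac a2\log\frac43,\label{e:ensQ}
\end{gather}
up to errors $O(\log a+a^2/\sqrt n)$. Here $\kappa_a=1/2$ for odd $a$ and $\kappa_a=0.79\ldots$ for even $a$. Their sequel \cite{ENS2} treats large $a/\sqrt n$. For the intermediate range, upper bounds were given in \cite{Dix90,NS,DEN} and last improved by Aval \cite{aval}, who obtained
\begin{equation}\label{e:aval}
Q(n,a)\le e^{(1.732+o(1))\sqrt n}\qquad\text{for }1.07\sqrt n\le a\le n-1.07\sqrt n
\end{equation}
and observed that the method had little left to give. To our knowledge, the true exponent of $R$ or $Q$ at $a\sim\lambda\sqrt n$ was not known for any $\lambda>0$.

We approach the problem through work of De Loera, O'Neill and Wilburne \cite{DOW} on random numerical semigroups. They showed that the subsets of $\{1,\dots,a-1\}$ generating a semigroup without $a$ form a shellable complex $\Delta_a$. The $h$-polynomial of $\Delta_a$ then gives the probability that a random set fails to generate $a$. We show that, up to a subexponential factor, avoiding $a$ as a subsum is the same as failing to generate it, and we use their shelling with a different weight at each vertex.

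To state the answer, put $\ell_+(u)=\log(1+e^{-u})$ and $\ell_-(u)=-\log(1-e^{-u})$, and let
\[
I^{\pm}_s(b)=\frac1s\int_0^{\lambda/2}\ell_\pm(bt)\,dt+\Big(1-\frac1s\Big)\int_{\lambda/2}^{\lambda}\ell_\pm(bt)\,dt+\int_\lambda^\infty\ell_\pm(bt)\,dt,
\]
\[
J(b)=\int_{\lambda/3}^{\lambda/2}\log\big(1+e^{-bt}+e^{-b(\lambda-t)}\big)\,dt+\int_{2\lambda/3}^\infty\ell_+(bt)\,dt.
\]
With minima taken over $b>0$, define
\[
\rho_s(\lambda)=\min\,(b+I^-_s(b)),\qquad \chi_0(\lambda)=\min\,(b+I^+_2(b)),\qquad \chi_1(\lambda)=\min\,(b+J(b)),
\]
and let $\chi=\max(\chi_0,\chi_1)$.

\begin{thm}\label{t:main}
Fix $\lambda>0$ and let $n\to\infty$.
\begin{enumerate}[a)]
\item There are constants $c_0,\dots,c_5>0$ such that if $a\to\infty$ with $a\le\frac12\sqrt n$ and $a\equiv r\pmod 6$, then
\[
Q(n,a)=(c_r+o(1))\,(3/16)^{a/6}\,q(n)\,e^{O(a^2/\sqrt n)}.
\]
\item With maxima taken over $\lambda\sqrt n\le a\le n-\lambda\sqrt n$,
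\[
\max_a\log R(n,a)\sim\rho_2(\lambda)\sqrt n\qquad\text{and}\qquad \max_a\log Q(n,a)\sim\chi(\lambda)\sqrt n.
\]
\item Suppose $a\sim\lambda\sqrt n$. If $a$ is odd, then $\log R(n,a)\sim\rho_2(\lambda)\sqrt n$ and $\log Q(n,a)\sim\chi(\lambda)\sqrt n$. If $a\equiv\pm2\pmod 6$, then $\log R(n,a)\sim\rho_3(\lambda)\sqrt n$. If $\lambda\le1.3$, then $\log Q(n,a)\sim\chi_1(\lambda)\sqrt n$ for every $a$.
\end{enumerate}
\end{thm}

Part (a) closes the gap in \eqref{e:ensQ}. Part (b) replaces $1.732$ in \eqref{e:aval} by the optimal constant $\chi_1(1.07)\approx1.565$. Part (c) gives the true constant in \eqref{e:ensR} when $6\nmid a$ (Remark~\ref{r:small}). For individual $a$ some cases remain open, and Remark~\ref{r:open} lists them.

Part (a) needs only a container argument (Theorem~\ref{t:sets}). For parts (b) and (c), we pass from partitions to the faces of $\Delta_a$ (Proposition~\ref{p:reduce}) and sum over the shelling (Corollary~\ref{c:weighted}). The minimal generators of a semigroup and its other elements then carry different weights and can be bounded separately (Theorem~\ref{t:V}).

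\section{Background}

We write $[N]=\{1,\dots,N\}$, and $|\Pi|$ for the sum of the parts of a partition $\Pi$. Finite sets are regarded as partitions when we speak of their subsums. The additive monoid generated by $A$ is $\langle A\rangle$; it need not be cofinite. Besides the classical estimates $\log p(n)\sim\pi\sqrt{2n/3}$ and $q(n)\sim c\,n^{-3/4}e^{\pi\sqrt{n/3}}$, we quote three results.

\begin{thm}[Green {\cite[Theorem 1.5]{green}}]\label{t:green}
Fix $h\ge3$. Let $A_1,\dots,A_h$ be subsets of an abelian group of order $N$ with $o(N^{h-1})$ solutions to $x_1+\dots+x_h=0$, $x_i\in A_i$. Then deleting $o(N)$ elements from each $A_i$ destroys all solutions.
\end{thm}

\begin{thm}[Freiman; see \cite{LS}]\label{t:freiman}
If a set $X$ of integers has minimum $0$, maximum $M$ and greatest common divisor $1$, then $|X+X|\ge\min(M+|X|,\,3|X|-3)$.
\end{thm}

\begin{thm}[S\'ark\"ozy \cite{sark}]\label{t:sark}
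For every $\alpha>0$ there is a $C$ such that the following holds for large $U$. If $B\subset[U]$ and $|B|\ge\alpha U$, then for some $1\le d\le C$ every multiple of $d$ in $[CU,U^2/C]$ is a subsum of $B$.
\end{thm}

The next lemma lets us discard a few part sizes at little cost.

\begin{lm}\label{l:thin}
For every $\xi>0$ there is an $\eps>0$ such that at most $e^{\xi\sqrt n}$ partitions $\Pi$ with $|\Pi|\le n$ have at most $\eps\sqrt n$ distinct part sizes.
\end{lm}

\begin{proof}
For $0<z<1$ and $\beta>0$, their number is at most
\[
z^{-\eps\sqrt n}e^{\beta n}\prod_{k\ge1}\Big(1+\frac z{e^{\beta k}-1}\Big)\le\exp\Big(\eps\sqrt n\log\frac1z+\beta n+\frac{I(z)}\beta\Big),
\]
where $I(z)=\int_0^\infty\log(1+z/(e^t-1))\,dt$ tends to $0$ with $z$. Take $\beta=\xi/(3\sqrt n)$, then $z$ with $I(z)\le\xi^2/9$, then $\eps$ with $\eps\log(1/z)\le\xi/3$.
\end{proof}

We use the algorithm of Kleitman and Winston \cite{KW} in the following form.

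\begin{lm}\label{l:container}
For all $\eta>0$ and $j\ge1$ there is a $K=K(\eta,j)$ with the following property. Let $|X|\le U$, and let $\mathcal P_1,\dots,\mathcal P_K$ be set partitions of $X$ with at most $M$ blocks each. Suppose that no two elements share a block in more than $j$ of them. Then there are at most $e^{\eta U}$ subsets of $X$, each of size at most $M+\eta U$, such that every subset of $X$ meeting each block of each $\mathcal P_i$ at most once lies in one of them.
\end{lm}

\begin{proof}
Order $X$, and join two elements if they share a block. If $Y\subset X$ and $|Y|>M+\eta U/2$, then each $\mathcal P_i$ joins at least $\eta U/2$ pairs in $Y$. So $Y$ spans at least $K\eta U/(2j)$ edges, and some vertex of $Y$ has at least $D=K\eta/j$ neighbours in $Y$.

Given an independent set $A$, start with $Y=X$. While $|Y|>M+\eta U/2$, delete the first vertex of maximum degree in $Y$. If this vertex lies in $A$, record it and delete its neighbours as well. At most $U/D$ vertices are recorded, they determine the final $Y$, and together with $Y$ they cover $A$. For large $K$ we have $1/D\le\eta/2$, and the number of possible records is at most $(eD)^{U/D}\le e^{\eta U}$.
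\end{proof}

The set partitions will come from a cluster of nearby elements. Zhu \cite{zhu} and Li \cite{li} used clusters of gaps in a similar way to count numerical semigroups.

\begin{lm}\label{l:cluster}
Let $A$ be a set of at least $K\lceil1/\eta\rceil$ integers in an interval of length $U$. After fewer than $K\lceil1/\eta\rceil$ of its smallest elements are discarded, the $K$ smallest remaining elements lie in an interval of length $\eta U$.
\end{lm}

\begin{proof}
Cut the first $K\lceil1/\eta\rceil$ elements into consecutive groups of $K$. The spans of the groups are disjoint, so one has length at most $\eta U$.
\end{proof}

\section{Small subsums and distinct parts}

This section proves Theorem~\ref{t:main}(a). Let $f(a)$ be the number of subsets of $[a-1]$ that avoid $a$. We show that elements far below $a/3$ are rare in such sets, much as in the proofs of the Cameron--Erd\H os conjecture \cite{greenCE,sap}.

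\begin{thm}\label{t:sets}
There are constants $c_0,\dots,c_5>0$ with $f(a)\sim c_r12^{a/6}$ as $a\to\infty$, $a\equiv r\pmod6$.
\end{thm}

\begin{proof}
Call a set \emph{pair-free} if no two distinct elements sum to $a$. A pair $\{k,a-k\}$ with $j$ members in a set $C\subset[a-1]$ offers $j+1\le\frac43(\frac32)^j$ choices. Hence $C$ has at most
\begin{equation}\label{e:pairfree}
2\,(4/3)^{a/2}(3/2)^{|C|}=2\cdot12^{a/6}(3/2)^{|C|-2a/3}
\end{equation}
pair-free subsets.

We claim that there is a $c>0$ such that, for all large $d$ and all $a$, at most $12^{a/6}e^{-cd}$ sets $A$ counted by $f(a)$ have least element $y=a/3-d$. Put $U=3d+1$, fix a small absolute constant $\eta>0$, and let $K=K(\eta,1)$. Let $A'=A\cap[y,a/3-d/100]$.

Suppose first that $|A'|\ge K\lceil1/\eta\rceil$. Lemma~\ref{l:cluster} gives a cluster $m=m_1<\dots<m_K\le m+\eta U$ in $A'$. Write $m=a/3-d'$, so that $d/100\le d'\le d$. There are $U^{O(1)}$ choices for the cluster and the elements before it. Let $X$ consist of the integers in $[m,a-2m]$ outside the cluster. Let $\mathcal P_i$ consist of the two-element sets $\{k,a-m_i-k\}\subset X$, with the remaining elements as singletons. There are at most $\eta U+K+1$ singletons, so $\mathcal P_i$ has at most $\frac32d'+2\eta U$ blocks. Since $A$ avoids $a$, it meets each block at most once. By Lemma~\ref{l:container}, the rest of $A$ lies in one of $e^{\eta U}$ sets $C$ with
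\[
|C|\le2m+\tfrac32d'+3\eta U\le\tfrac23a-\tfrac1{200}d+3\eta U.
\]
For small $\eta$, \eqref{e:pairfree} gives the claimed bound.

Now suppose that $|A'|<K\lceil1/\eta\rceil$. There are then at most $U^{O(1)}2^{d/100}$ choices for $A\cap[y,a/3]$. The rest of $A$ is one of the $O(12^{a/6})$ pair-free subsets of $(a/3,a)$. In a uniformly random such subset, the pairs $\{k,a-k\}\subset(a/3,2a/3)$ behave independently, and each of their elements is present with probability $1/3$.

For each integer $k\in(a/3,a/3+d/2)$, the set $A$ cannot contain both $k$ and $a-y-k$, which lies in $(a/3+d/2,2a/3)$. Drop the constraint involving $a/2$, if there is one. The others form a loopless multigraph on the pairs, with maximum degree at most $2$ and at least $d/2-2$ edges. It has a matching of size at least $d/6-1$, so all constraints hold with probability at most $(8/9)^{d/6-1}$. Since $2^{1/100}(8/9)^{1/6}<1$, the claim follows.

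Finally, fix $D$ and count the sets with no element below $a/3-D$. For large $a$, such a set avoids $a$ exactly when it is pair-free and no three distinct elements of it in $[a/3-D,a/3+2D]$ sum to $a$. Replacing $a$ by $a+6$ translates this window by $2$. It also adds one pair with three choices and two unconstrained elements above $2a/3+D$. The count is therefore multiplied by $12$, so it equals $c_{r,D}12^{a/6}$ for large $a$. The positive constants $c_{r,D}$ increase with $D$. By the claim they converge to a finite limit $c_r$, and $f(a)\sim c_r12^{a/6}$.
\end{proof}

\begin{cor}\label{c:parta}
Theorem~\ref{t:main}(a) holds.
\end{cor}

\begin{proof}
Let $q_a(N)$ count the partitions of $N$ into distinct parts greater than $a$. Adding $1$ to the largest part shows that $q_a$ is nondecreasing for $N\ge1$. Put $T=a(a+1)/2$. Sorting partitions by their parts in $[a]$ gives $2^aq_a(N-T)\le q(N)\le2^aq_a(N)$ for $N>T$, and $f(a)q_a(n-T)\le Q(n,a)\le f(a)q_a(n)$. Hence
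\[
2^{-a}f(a)\,q(n-T)\le Q(n,a)\le2^{-a}f(a)\,q(n+T).
\]
Now use Theorem~\ref{t:sets} and $q(n\pm T)=(1+o(1))q(n)e^{O(a^2/\sqrt n)}$.
\end{proof}

\section{Reduction to the complex of irreducible semigroups}

We now recall the complex from \cite{DOW}, attach weights to its shelling, and show that every partition avoiding $a$ is close to one supported on a face.

\begin{defn}\label{d:complex}
Let $\Delta_a$ be the simplicial complex of all $A\subset[a-1]$ with $a\notin\langle A\rangle$. A \emph{restriction face} is a face $G\subset(0,a/2)$ that is the minimal generating set of $\langle G\rangle$. For such $G$, put
\[
L_G=\langle G\rangle\cap(0,a/2),\qquad F_G=L_G\cup\{a-k:0<k<a/2,\ k\notin L_G\}.
\]
\end{defn}

The sets $F_G$ are the facets of $\Delta_a$, and they correspond to the irreducible numerical semigroups with Frobenius number $a$. The following decomposition is the content of the shelling in \cite[Section 4]{DOW}. We include a direct proof.

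\begin{prop}\label{p:shell}
The intervals $\{A:G\subset A\subset F_G\}$, indexed by the restriction faces $G$, partition $\Delta_a$.
\end{prop}

\begin{proof}
Given a face $A$, let $G$ be the minimal generating set of $\langle A\cap(0,a/2)\rangle$. Then $a/2\notin A$, and $a-k\in A$ with $k<a/2$ forces $k\notin L_G$. So $G\subset A\subset F_G$.

Conversely, if $G\subset A\subset F_G$, then $A\cap(0,a/2)$ generates $\langle G\rangle$, so $A$ determines $G$. A representation of $a$ by elements of $A$ would have exactly one term $a-k>a/2$. This would give $k\in L_G$, which is impossible.
\end{proof}

\begin{example}
For $a=7$ the restriction faces are $\emptyset$, $\{3\}$ and $\{2\}$, with facets $\{4,5,6\}$, $\{3,5,6\}$ and $\{2,4,6\}$.
\end{example}

\begin{notation}\label{n:weights}
Fix $\tau>0$ and give a partition $\Pi$ the weight $e^{-\tau|\Pi|/a}$. In the \emph{unrestricted model} put $W(t)=(1-e^{-\tau t})^{-1}$. In the \emph{distinct model}, where parts may not repeat, put $W(t)=1+e^{-\tau t}$. Let $w=\log W$ and $W_k=W(k/a)$. A part size $k$ that occurs thus contributes $W_k-1$. Set
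\[
\operatorname{wt}(G)=\prod_{k\in G}\frac{W_k-1}{W_{a-k}}\prod_{k\in L_G\setminus G}\frac{W_k}{W_{a-k}}.
\]
\end{notation}

\begin{cor}\label{c:weighted}
Consider the partitions with no part equal to $a$ whose part sizes below $a$ form a face in the interval of $G$. Their total weight is $\operatorname{wt}(G)\prod_{k>a/2,\,k\ne a}W_k$.
\end{cor}

\begin{proof}
The sum over the interval is $\prod_{k\in G}(W_k-1)\prod_{k\in F_G\setminus G}W_k$, and parts above $a$ are free.
\end{proof}

If all the $W_k$ equal $1/(1-p)$, then $\sum_G\operatorname{wt}(G)$ is the $h$-polynomial of $\Delta_a$ evaluated at $p$, and Corollary~\ref{c:weighted} reduces to \cite[Proposition 5.3]{DOW}.

\begin{defn}\label{d:clustered}
Fix $0<\eta<\eps<1/3$ and let $K=K(\eta,\lceil2/\eps\rceil)$. A restriction face $G$ is \emph{clustered at $m$} if $m=\min G\ge\eps a$ and $G$ has at least $K$ elements in $[m,m+\eta a]$. By convention, $\emptyset$ is clustered at $a$. Let $\mathcal F_m$ be the family of partitions in Corollary~\ref{c:weighted} with $G$ clustered at $m$. Let $H_m=\sum\operatorname{wt}(G)$, summed over these $G$.
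\end{defn}

\begin{prop}\label{p:reduce}
For large $a$, every partition avoiding $a$ is the union of a member of some $\mathcal F_m$ and a partition with at most $2\eps a$ distinct part sizes.
\end{prop}

\begin{proof}
Set aside the parts below $\eps a$ and those equal to $a/2$. Let $A$ be the set of remaining part sizes below $a$. For $3\le h\le1/\eps$, every solution of $x_1+\dots+x_h=a$ in $A$ has two equal entries, so there are $O(a^{h-2})$ solutions. Apply Theorem~\ref{t:green} in $\ZZ/ha\ZZ$ to $A,\dots,A,A-a$. Setting aside $o(a)$ further sizes destroys these solutions. There are no solutions for other $h$, so what remains of $A$ is a face of $\Delta_a$.

By Lemma~\ref{l:cluster}, after $O(1)$ more sizes are set aside, $A\cap(0,a/2)$ is empty or has $K$ elements within $\eta a$ of its minimum $m$. These elements are less than $2m$, so they are minimal generators.
\end{proof}

\section{Bounds on the weighted $h$-polynomial}

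The main result of this section is Theorem~\ref{t:V}, which bounds $H_m$ by a function of the single variable $\mu=m/a$. We then maximize that function in each model. Throughout, $a$ is large, and implied constants may depend on $\eps$ and $\tau$ but not on $\eta$.

\begin{notation}\label{n:functions}
For $0<t\le1/2$ put
\[
\gamma(t)=w(t)-w(1-t),\qquad \delta(t)=\log\Big(1+\frac{W(1-t)-1}{W(t)}\Big),
\]
\[
\omega(t)=\gamma(t)+\delta(t)=\log\Big(1+\frac{W(t)-1}{W(1-t)}\Big).
\]
Set all three functions to $0$ for $t>1/2$. Then $\omega$ and $\gamma$ are nonincreasing, and $\delta$ increases on $(0,1/2]$. Since $w''$ decreases in both models, $\gamma$ is convex on $(0,\infty)$. Define
\[
V(\mu)=\int_\mu^{3\mu/2}\omega+\sum_{j\ge2}\int_{j\mu}^{j\mu+\mu/2}\gamma,\qquad V_0=\frac12\int_0^{1/2}\gamma,\qquad V_1=\int_{1/3}^{1/2}\omega.
\]
Note that $V(\mu)\le V(1/3)=V_1$ for $\mu\ge1/3$.
\end{notation}

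The next lemma rests on the residue argument of \cite[Theorem 4.13]{DOW}, applied to every element of the cluster at once.

\begin{lm}\label{l:gens}
Let $\varphi\ge0$ be a fixed nonincreasing function on $[\eps,\infty)$ that vanishes beyond $1/2$. Summing over all $G$ clustered at $m$, we have
\[
\sum_G\prod_{k\in G}\big(e^{\varphi(k/a)}-1\big)\le\exp\Big(a\int_\mu^{3\mu/2}\varphi+O(\eta a)\Big).
\]
\end{lm}

\begin{proof}
We may assume $m<a/2$. Fix the $K$ smallest elements $m_1<\dots<m_K$ of $G$, in at most $a^K$ ways. Let $X$ be the set of integers in $[m,a/2)$. Place $k$ and $k'$ in the same block of $\mathcal P_i$ if $k\equiv k'$ or $k+k'\equiv a\pmod{m_i}$. There are at most $m_i/2+1\le m/2+\eta a$ blocks.

The set $G$ meets each block at most once. Indeed, two minimal generators cannot be congruent modulo $m_i$. If $k+k'\equiv a\pmod{m_i}$, then $k+k'<a$ gives $a\in\langle k,k',m_i\rangle$.

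If distinct $k,k'$ share a block of $\mathcal P_i$, then $m_i\ge\eps a$ divides $|k-k'|$ or $a-k-k'$. This happens for at most $2/\eps$ indices $i$. By Lemma~\ref{l:container}, $G$ lies in one of $e^{\eta a}$ sets $B\subset X$ with $|B|\le m/2+2\eta a$. The sum over all subsets of $B$ is $\exp\sum_{k\in B}\varphi(k/a)$, which is largest when $B$ is an initial segment of $X$.
\end{proof}

\begin{thm}\label{t:V}
In both models, $\log H_m\le a\,(V(\mu)+O(\eta))$.
\end{thm}

\begin{proof}
Let $G\ne\emptyset$ be clustered at $m$. No two elements of $L_G$, equal or not, have sum congruent to $a$ modulo $m$. So $L_G$ meets at most $m/2$ residue classes, and it has at most $m/2$ elements in each interval $[jm,(j+1)m)$. Every element of $L_G\setminus G$ is at least $2m$. Therefore
\[
\sum_{k\in L_G\setminus G}\gamma(k/a)\le a\sum_{j\ge2}\int_{j\mu}^{j\mu+\mu/2}\gamma+O(1).
\]
This bounds the second product in $\operatorname{wt}(G)$ uniformly. Sum the first product using Lemma~\ref{l:gens} with $\varphi=\omega$.
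\end{proof}

The average of a convex function over an interval does not decrease when the interval is enlarged about its centre. Hence $\int_{j\mu}^{j\mu+\mu/2}\gamma\le\frac12\int_{j\mu-\mu/4}^{j\mu+3\mu/4}\gamma$. Summing over $j\ge1$ gives
\begin{equation}\label{e:Vtilde}
V(\mu)\le\int_\mu^{3\mu/2}\delta+\frac12\int_{3\mu/4}^{1/2}\gamma\qquad(\mu\le1/3).
\end{equation}

\begin{prop}\label{p:V0}
We have $V(\mu)\le V_0$ for all $\mu$ in the unrestricted model. The same holds in the distinct model if $\tau\ge7/4$.
\end{prop}

\begin{proof}
We may assume $\mu\le1/3$. By \eqref{e:Vtilde} and Jensen's inequality,
\[
V(\mu)-V_0\le\tfrac\mu2\,\delta(1/2)-\tfrac{3\mu}8\,\gamma(1/8).
\]
So it suffices to show $4\delta(1/2)\le3\gamma(1/8)$. Put $y=e^{-\tau/8}$. In the unrestricted model,
\[
\gamma(1/8)=\log(1+y+\dots+y^6)\ge2\log(1+y^4)=2\delta(1/2).
\]
In the distinct model, $\gamma(1/8)=\log(1+A)$ and $\delta(1/2)=\log(1+B)$, where $A=(y-y^7)/(1+y^7)$ and $B=y^4/(1+y^4)$. For $\tau\ge7/4$ we have $B<0.3$ and $A/B\ge2\sinh(3\tau/8)>1.4$. Hence $(1+B)^{4/3}\le1+\frac43B+\frac29B^2\le1+A$.
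\end{proof}

In the distinct model, the values $V_0$ and $V_1$ compete.

\begin{prop}\label{p:distinct}
In the distinct model the following hold.
\begin{enumerate}[(i)]
\item If $\tau\le7/4$ and $\mu\ge1/4$, then $V(\mu)\le V_1$.
\item If $\tau\ge1.1$ and $\mu\le1/4$, then $V(\mu)\le V_0$.
\item If $\tau\le1.2$, then $V(\mu)\le V_1$ for all $\mu$.
\item If $\tau\ge1.5$, then $V(\mu)\le V_0$ for all $\mu$.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition~\ref{p:V0} we may assume $\tau\le7/4$. Write $\omega=\log(1+u)$, with $u(t)=e^{-\tau t}/(1+e^{-\tau(1-t)})$. For $t\le1/2$,
\[
-(\log u)'(t)\le\tau+\frac{\tau}{1+e^{\tau/2}}<2.4<6\log\frac32.
\]
For $1/4\le\mu\le1/3$ this gives $u(\mu)\le\frac32u(3\mu/2)$. Thus $V'(\mu)=\frac32\omega(3\mu/2)-\omega(\mu)\ge0$, which proves (i).

Next let $V_*=\int_{1/4}^{3/8}\delta+\frac12\int_{3/16}^{1/2}\gamma$. For $\mu\le1/4$, the first integral in \eqref{e:Vtilde} is at most $4\mu\int_{1/4}^{3/8}\delta$, and the second is convex in $\mu$. Hence
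\begin{equation}\label{e:star}
V(\mu)\le(1-4\mu)V_0+4\mu V_*\qquad(\mu\le1/4).
\end{equation}
We also claim that
\begin{equation}\label{e:hinge}
V_*\le\tfrac14V_0+\tfrac34V_1.
\end{equation}
Since $\int_{1/4}^{3/8}\delta\le\frac34\int_{1/3}^{1/2}\delta$, only the terms in $\gamma$ need checking. The function $\gamma$ is a nonnegative mixture of the functions $t\mapsto(r-t)_+$ with $0<r\le1/2$. For these, the required inequality reads
\[
\tfrac14\big(r-\tfrac3{16}\big)_+^2\le\tfrac1{16}r^2+\tfrac38\big(r-\tfrac13\big)_+^2.
\]
For $r\le1/3$ the first term on the right suffices. For $r\ge1/3$ the difference of the two sides is $\frac3{16}(r-\frac5{12})^2+\frac1{3072}$.

It remains to vary $\tau$ in $(0,7/4]$. We have $\partial_\tau\gamma(t)=g(1-t)-g(t)$, where $g(r)=r/(1+e^{\tau r})$. The function $g$ is log-concave, and $g(1)\ge g(1/2)$ because $e^{\tau/2}\le1+\sqrt2$. So $g(t)\le g(1/2)\le g(1-t)$, and $\gamma(t)$ is nondecreasing in $\tau$. Direct differentiation shows that $\delta(t)$ is nonincreasing in $\tau$, and that the same holds for $\omega(t)$ when $t\ge1/3$. Consequently both $V_0-V_1$ and
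\[
V_0-V_*=\frac12\int_0^{3/16}\gamma-\int_{1/4}^{3/8}\delta
\]
are nondecreasing in $\tau$. Table~\ref{tb:values} now shows that $V_*\le V_0$ for $\tau\ge1.1$, that $V_0\le V_1$ for $\tau\le1.2$, and that $V_1\le V_0$ for $\tau\ge1.5$. Together with (i), \eqref{e:star} and \eqref{e:hinge}, these give (ii), (iii) and (iv).
\end{proof}

\begin{table}[htbp]
\begin{tabular}{|c|c|c|c|c|}
\hline
$\tau$ & $V_0$ & $V_1$ & $V_*$ & $E(\tau)$\\
\hline
1.1 & 0.0505 & 0.0578 & 0.0500 & 0.7236\\
1.2 & 0.0534 & 0.0568 & 0.0497 & 0.7098\\
1.5 & 0.0608 & 0.0535 & 0.0484 & 0.6682\\
\hline
\end{tabular}
\medskip
\caption{Values in the distinct model, to four decimal places. Each entry is an integral of an elementary function. The function $E$ is defined in the proof of Theorem~\ref{t:window}.}
\label{tb:values}
\end{table}

We end the section with an improvement for even $a$. The density estimate behind it follows the pattern of Dixmier's work on the Frobenius problem \cite{DixF}.

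\begin{lm}\label{l:density}
If $a$ is even and $S$ is a submonoid of $\ZZ_{\ge0}$ with $a\notin S$, then $|S\cap[t]|\le(t+1)/3$ for all integers $1\le t<a/2$.
\end{lm}

\begin{proof}
First, any submonoid $S$ has $|S\cap[t]|\le t/2$ whenever it omits some integer $\ge t$ (cf.\ \cite[Lemma 6.1]{DOW}). To see this, let $g$ be the least such integer. Pairing $k$ with $g-k$ gives $|S\cap[g-1]|\le(g-1)/2$, and $S$ contains every integer in $[t,g)$.

Let $X=S\cap[0,t]$, which we may assume is not $\{0\}$, and let $d=\gcd X$. The case $d\ge3$ is clear. If $d=2$, apply the first paragraph to $\{k:2k\in S\}$, which omits $a/2$, to get $|S\cap[t]|\le t/4$. If $d=1$, let $M=\max X$. Then $X+X\subset S\cap[0,2M]$, so $|X+X|\le M+1$. Theorem~\ref{t:freiman} gives $3(|X|-1)\le M+1$.
\end{proof}

\begin{thm}\label{t:even}
In the unrestricted model, if $a$ is even, then $\log H_m\le a\big(\frac13\int_0^{1/2}\gamma+O(\eta)\big)$.
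\end{thm}

\begin{proof}
In this model $\operatorname{wt}(G)=\prod_{k\in G}e^{-\tau k/a}\prod_{k\in L_G}e^{\gamma(k/a)}$. By Lemma~\ref{l:density}, the $j$th smallest element of $L_G$ is at least $\max(m+j,3j)-1$. Use this to bound the second product. Sum the first by Lemma~\ref{l:gens}, with $\varphi(t)=\ell_+(\tau t)$ for $t\le1/2$. We obtain
\[
\frac1a\log H_m\le\int_\mu^{3\mu/2}(\varphi+\gamma)+\frac13\int_{3\mu/2}^\infty\gamma+O(\eta).
\]
The main term is nonincreasing for $\mu\ge1/3$. So it suffices to show, for $\mu\le1/3$, that
\begin{equation}\label{e:cheb}
\int_0^{\mu/2}\big(\gamma(3v)-\gamma(\mu+v)-\varphi(\mu+v)\big)\,dv\ge0.
\end{equation}
Write $-w'(t)=\psi(t)/t$, where $\psi(t)=\tau t/(e^{\tau t}-1)$ is decreasing. For $0<r\le t\le1/2$ we have
\[
\gamma(r)-\gamma(t)\ge w(r)-w(t)\ge\psi(t)\log\frac tr,\qquad \varphi(t)=w(t)-w(2t)\le\psi(t)\log2.
\]
The integrand in \eqref{e:cheb} is therefore at least $\psi(\mu+v)\log\frac{\mu+v}{6v}$. Both factors decrease in $v$, the first is positive, and the second has mean $\log(9/8)>0$ on $(0,\mu/2)$. Chebyshev's integral inequality gives \eqref{e:cheb}.
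\end{proof}

\section{The exponents}

In this last section we convert the weighted estimates into counts of partitions of $n$. We first treat $a\sim\lambda\sqrt n$ (Theorem~\ref{t:window}) and then the whole range (Corollary~\ref{c:uniform}). The lower bounds use constructions of the kind found in \cite{ENS1,ENS2}.

\begin{prop}\label{p:lower}
Suppose $a\sim\lambda\sqrt n$. If $s\nmid a$ for a fixed $s\ge2$, then $\log R(n,a)\ge(\rho_s(\lambda)-o(1))\sqrt n$. Moreover, $\log Q(n,a)\ge(\chi_1(\lambda)-o(1))\sqrt n$ for all $a$, and $\log Q(n,a)\ge(\chi_0(\lambda)-o(1))\sqrt n$ for odd $a$.
\end{prop}

\begin{proof}
Suppose $s\nmid a$, and allow the following parts: multiples of $s$, integers above $a/2$ that are not congruent to $a$ modulo $s$, and integers above $a$. Any partition with these parts avoids $a$. So does any partition into distinct parts greater than $a/3$ in which no part equals $a$ and no two parts sum to $a$. For each of the three resulting families, Riemann sums give
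\[
n^{-1/2}\log\sum_\Pi e^{-b|\Pi|/\sqrt n}\to\Phi(b),
\]
with $\Phi=I_s^-$, $I_2^+$ or $J$. In each case $\Phi$ is smooth, decreasing and strictly convex.

Fix $b$ larger than the minimizer of $b+\Phi(b)$, so that $\theta=-\Phi'(b)\in(0,1)$. Choose $\Pi$ from the family with probability proportional to $e^{-b|\Pi|/\sqrt n}$. Markov's inequality, applied to $e^{\pm h|\Pi|/\sqrt n}$ for small $h$, shows that $|\Pi|/n\to\theta$ in probability. So at least $\exp((\Phi(b)+b\theta-o(1))\sqrt n)$ members of the family have size $(\theta+o(1))n$.

Increase the largest part of each by $n-|\Pi|$, which exceeds $a$. The result is a partition of $n$ avoiding $a$, distinct parts stay distinct, and the map is at most $n$-to-one. Finally, let $b$ tend to the minimizer, so that $\theta\to1$.
\end{proof}

\begin{thm}\label{t:window}
Suppose $a\sim\lambda\sqrt n$. Then $\log R(n,a)\le(\rho_2(\lambda)+o(1))\sqrt n$, and $\rho_2$ may be replaced by $\rho_3$ if $a$ is even. Likewise $\log Q(n,a)\le(\chi(\lambda)+o(1))\sqrt n$, and $\chi$ may be replaced by $\chi_1$ if $\lambda\le1.3$.
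\end{thm}

\begin{proof}
By Proposition~\ref{p:reduce} and Lemma~\ref{l:thin}, it suffices to bound the number $N_m$ of $\Pi\in\mathcal F_m$ with $|\Pi|\le n$, uniformly in $m$. We then let $\eta\to0$ and afterwards $\eps\to0$. For fixed $b>0$ and $\tau=b\lambda$, Corollary~\ref{c:weighted} gives
\[
\frac{\log N_m}{\sqrt n}\le b+\lambda\int_{1/2}^\infty w+\lambda\,\frac{\log H_m}a+o(1).
\]
By a change of variables, $\lambda(\int_{1/2}^\infty w+\frac1s\int_0^{1/2}\gamma)$ equals $I_s^-(b)$ in the unrestricted model and $I_s^+(b)$ in the distinct model. In the latter, $\lambda(\int_{1/2}^\infty w+V_1)=J(b)$. The bounds on $R$ now follow from Theorem~\ref{t:V}, Proposition~\ref{p:V0} and Theorem~\ref{t:even}.

For $Q$ we let the choice of $b$ depend on $m$. Let $b_0$ and $b_1$ be the minimizers in the definitions of $\chi_0$ and $\chi_1$, and put $\tau_i=b_i\lambda$. Since
\[
1=-J'(b_1)\le\int_0^\infty\frac{t\,dt}{e^{b_1t}+1}=\frac{\pi^2}{12b_1^2},
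\]
we have $\tau_1\le0.907\lambda$. The equation for $b_0$ reads $\tau_0^2=\lambda^2E(\tau_0)$, where
\[
E(\tau)=\frac{\pi^2}{24}+\frac12\int_\tau^\infty\frac{t\,dt}{e^t+1}
\]
is decreasing. By Table~\ref{tb:values}, $\lambda\ge1.3$ implies $\tau_0\ge1.1$, and $\lambda\ge1.9$ implies $\tau_0\ge1.5$. We combine Theorem~\ref{t:V} with Proposition~\ref{p:distinct} in three cases.
\begin{itemize}
\item If $\lambda\le1.3$, then $\tau_1<1.2$. Use $b_1$ and (iii) for every $m$.
\item If $1.3<\lambda<1.9$, then $\tau_0\ge1.1$ and $\tau_1<7/4$. Use $b_0$ and (ii) when $m\le a/4$, and use $b_1$ and (i) otherwise.
\item If $\lambda\ge1.9$, use $b_0$ and (iv) for every $m$.
\end{itemize}
Each use of $b_i$ gives $\log N_m\le(\chi_i(\lambda)+O(\eta)+o(1))\sqrt n$.
\end{proof}

Bounds like the next one go back to \cite{ENS2}. We give a short proof of the version we need.

\begin{prop}\label{p:large}
If $a/\sqrt n\to\infty$ and $a\le n/2$, then
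\[
R(n,a)\le e^{o(\sqrt n)}p(\lfloor n/2\rfloor)\qquad\text{and}\qquad Q(n,a)\le e^{o(\sqrt n)}q(\lfloor n/2\rfloor).
\]
\end{prop}

\begin{proof}
Fix $\eps>0$, put $U=\lceil\sqrt n/\eps\rceil$, and let $\Pi$ be a partition of $n$ avoiding $a$. Set aside the parts above $U$, of which there are at most $\eps\sqrt n$. By Lemma~\ref{l:thin} we may assume that more than $\eps\sqrt n$ distinct sizes remain. Set aside a set $B$ of $\lceil\eps\sqrt n\rceil$ distinct remaining parts, and call the rest $\Pi'$. Take $C=C(\eps)$ and $d\le C$ from Theorem~\ref{t:sark}.

Suppose that $|\Pi'|\ge a$ and that some subsum of $\Pi'$ is congruent to $a$ modulo $d$. Any $d$ integers contain a nonempty block with sum divisible by $d$, so we may choose this subsum to have fewer than $d$ parts. Add such blocks from the unused parts of $\Pi'$ until fewer than $d$ parts remain. The running totals are congruent to $a$. They start below $dU$, grow in steps of at most $dU$, and end above $a-dU$. So one of them, $z$, satisfies $CU\le a-z\le(C+d)U$. Then $a-z$ is a subsum of $B$, a contradiction.

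Hence either $|\Pi'|<a\le n/2$, or the subsums of $\Pi'$ miss a class modulo $d$. In the second case, the classes containing at least $d$ parts of $\Pi'$ generate a proper subgroup of $\ZZ/d\ZZ$. All but at most $d^2$ parts of $\Pi'$ are then divisible by some $d'$ with $2\le d'\le C$.

In both cases, $\Pi$ is the union of a partition with at most $3\eps\sqrt n$ part sizes and a dilate, by a factor at most $C$, of a partition of size at most $n/2$. Apply Lemma~\ref{l:thin} and let $\eps\to0$.
\end{proof}

\begin{cor}\label{c:uniform}
Theorem~\ref{t:main}(b) holds.
\end{cor}

\begin{proof}
The lower bounds follow from Proposition~\ref{p:lower} with $a$ odd. For the upper bounds, we may assume $a\le n/2$, since avoiding $a$ is equivalent to avoiding $n-a$. Passing to a subsequence, we may also assume $a/\sqrt n\to\lambda'\in[\lambda,\infty]$.

If $\lambda'=\infty$, use Proposition~\ref{p:large} together with $\rho_2\ge\pi/\sqrt3$ and $\chi_0\ge\pi/\sqrt6$. These two inequalities follow from $I_2^-(b)\ge\pi^2/(12b)$ and $I_2^+(b)\ge\pi^2/(24b)$.

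If $\lambda'<\infty$, use Theorem~\ref{t:window} and the fact that $\rho_2$, $\chi_0$ and $\chi_1$ are nonincreasing. This is clear for the first two. For the third, put $y=e^{-b\lambda/6}$. Then
\[
6\,\partial_\lambda J\le3\log(1+2y^3)-2\log(1+y^2+y^4)-4\log(1+y^4)\le0,
\]
because $1+2y^3\le1+y^2+y^4$ and $(1+2y^3)^2\le(1+y^2+y^4)(1+4y^4)$.
\end{proof}

\begin{remark}\label{r:small}
As $\lambda\to0$, the expansion $\ell_-(u)=-\log u+O(u)$ gives
\[
\rho_s(\lambda)=\pi\sqrt{\tfrac23}+\frac\lambda2\log\frac{\pi\lambda}{\sqrt6}-\Big(\frac12+\Big(\frac12-\frac1s\Big)\log2\Big)\lambda+O(\lambda^2).
\]
So for $a\sim\lambda\sqrt n$ with $\lambda$ small, the constant $1/2$ in \eqref{e:ensR} is correct for odd $a$. For $a\equiv\pm2\pmod6$, the correct constant is $\frac12+\frac16\log2=0.6155\ldots$ rather than $0.79\ldots$.
\end{remark}

\begin{remark}\label{r:open}
The proofs show that $\chi=\chi_1$ for $\lambda\le1.3$ and $\chi=\chi_0$ for $\lambda\ge1.9$. The extremal construction for distinct parts thus changes from an interval condition to a parity condition.

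We have not determined the exponent of $R(n,a)$ for individual $a\sim\lambda\sqrt n$ divisible by $6$. Nor have we determined that of $Q(n,a)$ for even $a$ when $\chi_0(\lambda)>\chi_1(\lambda)$. Proposition~\ref{p:reduce} and Theorem~\ref{t:window} apply in these cases, but we have no matching estimate for $H_m$. Finer divisibility properties of $a$ should matter, as they do for the largest set avoiding $a$; see \cite{mat}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Parts (a) and (b) are Corollaries~\ref{c:parta} and~\ref{c:uniform}. Part (c) combines Proposition~\ref{p:lower} with Theorem~\ref{t:window}.
\end{proof}

\end{document}
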